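\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\begin{document}

\title{Leakage Free Braiding and Anticommuting Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ainsworth and Slingerland showed that two topological qubits whose anyons can all be braided without leakage must be of Ising type, and they reported that no such system contains a qutrit. We give one short proof of both results. Schur's lemma forces the squares of neighboring exchanges to anticommute, whatever the dimensions and the numbers of anyons, and the results can be read off from this relation. No classification of braid group representations and no checking of cases is needed. The method also settles the problem for irreducible qudits of every dimension. A separate counting argument proves the sharp bound of $d+2$ anyons for a single qudit of dimension $d$.
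\end{abstract}

\section{Introduction}

A topological quantum computer stores information in the fusion space of non-Abelian anyons and processes it by braiding them~\cite{Kitaev}. To imitate a quantum circuit, one assigns a qudit to each of several groups of anyons. Braids which involve two groups may then carry the state out of the tensor product of the qudit spaces. This is called leakage.

Ainsworth and Slingerland~\cite{AS} asked when it can be avoided altogether. They bounded the number of anyons in one qudit, and they showed that a completely leakage free pair of qubits is of Ising type and so is not universal. Their proof for two qubits uses Formanek's theorem on representations of low degree~\cite{Formanek} to reduce to six anyons. It then parametrizes the two dimensional representations of $B_3$ and solves the braid relations for $4\times4$ matrices. For qutrits they take the list of irreducible representations in~\cite{FLSV} and report the outcome of calculations for ten ways of distributing the anyons. These design questions are pursued further in~\cite{Thesis}. Whether \emph{some} braid can entangle two qubits without leakage is a different problem, studied for Fibonacci anyons in~\cite{Cui}.

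Our aim is to derive all of these two qudit results from one relation: \emph{the squares of neighboring exchanges anticommute}. Its proof has three short steps, each with a precedent. The first considers one anyon circling an entire qudit. Cui et al.~\cite{Cui} observed in the Fibonacci model that this braid acts on the other qubit only. The second parallels a result of Teicher~\cite{Teicher}: when transversal half-twists are made to commute, squares of adjacent half-twists commute up to a central involution. The third adapts the class sum of transpositions from the theory of symmetric groups, together with an easy case of the rank theorem for inclusion matrices~\cite{Gottlieb}. We prove each step directly and assume none of these results.

The paper is arranged as follows. We first fix the setting and state the results. Section~\ref{sec:one} bounds the number of anyons in a single qudit. Section~\ref{sec:two}, which is independent of it, proves the anticommutation relation and applies it to qubits, to qutrits and finally to arbitrary qudits.

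\subsection{Qudits, braids and leakage}

Exchanges of $n$ anyons are described by the braid group $B_n$, with generators $\tau_1,\ldots,\tau_{n-1}$ and relations
\begin{equation}
\tau_j\tau_k=\tau_k\tau_j\quad(|j-k|\ge2),\qquad
\tau_j\tau_{j+1}\tau_j=\tau_{j+1}\tau_j\tau_{j+1}.
\end{equation}
As in~\cite{AS}, a \emph{qudit} of dimension $d$ made of $n$ anyons is a unitary representation of $B_n$ on $\mathbb{C}^d$ with non-Abelian image. In particular $n\ge3$. A qubit ($d=2$) is automatically irreducible, since otherwise it would be a sum of one dimensional representations.

Two qudits $\rho_1,\rho_2$, with dimensions $d_1,d_2$ and with $n_1,n_2$ anyons, form a \emph{leakage free pair} if there is a unitary representation $\rho$ of $B_{n_1+n_2}$ on $\mathbb{C}^{d_1}\otimes\mathbb{C}^{d_2}$ such that
\begin{equation}\label{eq:pair}
\rho(\tau_j)=\rho_1(\tau_j)\otimes1\quad(1\le j<n_1),\qquad
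\rho(\tau_{n_1+j})=1\otimes\rho_2(\tau_j)\quad(1\le j<n_2).
\end{equation}
We prove the following statements.
\begin{enumerate}
\item[(I)] \emph{The largest number of anyons in a qudit of dimension $d\ge2$ is $d+2$.}
\item[(II)] \emph{A leakage free pair of qubits has $n_1=n_2=3$, and $\rho$ is an Ising representation. Up to a common phase, the exchanges have eigenvalues $e^{\pm i\pi/4}$. Such pairs exist, and they give only finitely many gates up to phases.}
\item[(III)] \emph{A qubit and a qutrit never form a leakage free pair. Neither do two qutrits of which at least one is irreducible.}
\item[(IV)] \emph{A leakage free pair of irreducible qudits exists precisely when $n_k\ge3$ is odd and $d_k=2^{(n_k-1)/2}$, for $k=1,2$. It is always of Ising type and gives only finitely many gates up to phases.}
\end{enumerate}
Statement (I) is proved in~\cite{AS} for $d=2,3$ and quoted there from~\cite{Formanek} for general $d$. Statements (II) and (III) contain the two qudit results of~\cite{AS}, whose qutrits are drawn from a list of irreducible representations. We will see that irreducibility cannot be dropped from (III). We know of no earlier proof of (IV).

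We use three textbook facts about braids~\cite[Chapter~1]{KT}. Here $B_j\subset B_n$ is the subgroup generated by $\tau_1,\ldots,\tau_{j-1}$.
\begin{enumerate}
\item[(a)] Conjugation by $\tau_1\cdots\tau_{n-1}$ sends $\tau_j$ to $\tau_{j+1}$ for $j\le n-2$. So in any representation, a relation among consecutive generators can be shifted along the row of anyons.
\item[(b)] The braid $J_j=\tau_{j-1}\cdots\tau_1\tau_1\cdots\tau_{j-1}$, which takes anyon $j$ around the first $j-1$ anyons, commutes with $B_{j-1}$. The full twist $T_j=J_2J_3\cdots J_j$ is central in $B_j$.
\item[(c)] The pure braids, which form the kernel of the map $B_n\to S_n$, are generated by the elements $(\tau_{k-1}\cdots\tau_{j+1})\,\tau_j^2\,(\tau_{k-1}\cdots\tau_{j+1})^{-1}$ with $1\le j<k\le n$.
\end{enumerate}

\section{The Size of a Single Qudit}
\label{sec:one}

\subsection{No qudits with more than $\mathbf{d+2}$ anyons}

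Let $\eta$ be a qudit of dimension $d$ with $n$ anyons. By (a), no two neighboring generators commute in $\eta$, for otherwise all generators would commute. For $2\le j\le n$, list the irreducible constituents $V$ of $\eta|_{B_j}$, \emph{without repetitions}, and put
\[
r_j=\sum_V(\dim V-1).
\]
Then $r_2=0$ and $r_j\le d-1$. We show that $r_j<r_{j+1}$ for $2\le j\le n-2$. This gives $n-3\le r_{n-1}\le d-1$, which is the bound in (I).

The list for $B_j$ is obtained from the list for $B_{j+1}$ by splitting each entry into irreducible representations of $B_j$ and then deleting repetitions. Splitting an entry into $\ell$ pieces lowers the sum by $\ell-1$, and deleting a copy of $V$ lowers it by $\dim V-1$. Hence $r_j\le r_{j+1}$. If equality holds, then nothing splits and only one dimensional entries can be repeated. But these are determined by their value on $\tau_1$, so they too stay distinct. By Schur's lemma, $\eta(B_j)$ and $\eta(B_{j+1})$ then have the same commutant. This is false, because $\eta(\tau_{j+1})$ commutes with $\eta(B_j)$ and not with $\eta(\tau_j)$.

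\subsection{Qudits with exactly $\mathbf{d+2}$ anyons}

For completeness we recall Jones' construction~\cite{Jones}. Let $r\ge4$, $q=e^{2\pi i/r}$ and $\kappa=1/(2\cos(\pi/r))$. Suppose that $p_1,\ldots,p_{n-1}$ are nonzero orthogonal projections, that $p_jp_kp_j=\kappa^2p_j$ for neighbors, and that all other pairs commute. Then
\begin{equation}\label{eq:jones}
\tau_j\mapsto1-(1+q)p_j
\end{equation}
is a unitary representation, since the two sides of the braid relation differ by
\[
(1+q)\bigl(q-(1+q)^2\kappa^2\bigr)(p_j-p_{j+1})=0 .
\]
Neighbors do not commute, because $0<\kappa<1$.

Now take $r=n=d+2$. The tridiagonal matrix of size $n-1$ with $1$ on the diagonal and $\kappa$ beside it has eigenvalues $1+2\kappa\cos(k\pi/n)$ for $1\le k<n$. One is zero and the rest are positive, so it is the Gram matrix of $n-1$ unit vectors in $\mathbb{C}^d$. The projections onto these vectors satisfy the conditions above, which completes the proof of (I).

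\section{Two Qudits Without Leakage}
\label{sec:two}

Consider a leakage free pair in which at least one qudit is irreducible. Reversing the order of the anyons if necessary, we take this to be the first. Write $m=n_1$, $n=n_1+n_2$ and $t_j=\rho(\tau_j)$, and let $J_j$ and $T_j$ also denote their images under $\rho$. By Schur's lemma, an operator which commutes with $t_1,\ldots,t_{m-1}$ acts on the second qudit only. If it also acts on the first qudit only, it is a scalar. We will prove that
\begin{equation}\label{eq:anti}
t_j^2\,t_{j+1}^2=-\,t_{j+1}^2\,t_j^2\qquad(1\le j\le n-2).
\end{equation}

\subsection{Squares of neighboring exchanges anticommute}

Name the three exchanges at the junction of the qudits
\[
a=t_{m-1}=A\otimes1,\qquad b=t_m,\qquad c=t_{m+1}=1\otimes C.
\]

\paragraph{Step 1: $b^2$ is a product operator.}
The full twist $T_m$ is a scalar. So $J_m=T_{m-1}^{-1}T_m$ is a multiple of a word in $t_1,\ldots,t_{m-2}$, and it commutes with $b$. Hence $J_{m+1}=bJ_mb=J_mb^2$. Now $J_m$ acts on the first qudit only, while $J_{m+1}$ commutes with $t_1,\ldots,t_{m-1}$ and so acts on the second only. Therefore
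\begin{equation}\label{eq:product}
b^2=J_m^{-1}J_{m+1}=P\otimes Q
\end{equation}
for some unitaries $P$ and $Q$.

\paragraph{Step 2: the squares commute up to a sign.}
Put $P'=A^{-1}PA$ and $Q'=C^{-1}QC$. The braid relations give
\[
ba^2b^{-1}=a^{-1}b^2a=P'\otimes Q,\qquad
bc^2b^{-1}=c^{-1}b^2c=P\otimes Q'.
\]
These operators commute, because $a$ and $c$ do. Thus $P'P\otimes QQ'=PP'\otimes Q'Q$, and so $P'P=\omega PP'$ for some number $\omega$. Tensoring the last equation with $Q^2$ gives $(ba^2b^{-1})b^2=\omega\,b^2(ba^2b^{-1})$, that is,
\[
a^2b^2=\omega\,b^2a^2 .
\]
Conjugation by $aba$ interchanges $a$ and $b$, so $\omega^2=1$. By (a), the same relation holds for every pair of neighbors.

\paragraph{Step 3: the sign is negative.}
We use the following test.
\begin{itemize}
\item[$(*)$] \emph{If $x$ acts on the first qudit only and commutes with $t_1,t_2^2,t_3,\ldots,t_{n-1}$, then $x$ is a scalar.}
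\end{itemize}
Suppose that $\omega=1$. Then $(*)$ shows that $t_1^2$ is a scalar, and hence so is its conjugate $t_2^2$. Now $(*)$ applies to $t_1$ itself. So every $t_j$ is a scalar, although the qudits are non-Abelian. Hence $\omega=-1$, which is~\eqref{eq:anti}.

It remains to prove $(*)$. By (c) and the identity $\tau_2\tau_1^2\tau_2^{-1}=\tau_1^{-1}\tau_2^2\tau_1$, the operator $x$ commutes with all pure braids. It therefore commutes with every braid whose permutation preserves $\{1,2\}$. So $\rho(g)x\rho(g)^{-1}$ depends only on the unordered pair $\{j,k\}$ to which $g$ sends $\{1,2\}$, and we call it $x_{jk}$. Conjugation by braids permutes the indices, so any linear identity among the $x_{jk}$ and the scalars survives any permutation of $1,\ldots,n$.

The sum $S=\sum_{j<k\le m}x_{jk}$ acts on the first qudit only and commutes with $t_1,\ldots,t_{m-1}$, so it is a scalar. Interchanging the indices $m$ and $m+1$ and subtracting, we get
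\[
y_1+\cdots+y_{m-1}=0,\qquad\text{where } y_j=x_{j,m}-x_{j,m+1}.
\]
Interchanging any $j<m$ with $m+2$ and subtracting again, we get $y_j=y_{m+2}$. The terms of the sum are thus equal, so they vanish, and $x_{1,m}=x_{1,m+1}$. Permuting indices, any two pairs with a common index give the same operator. Hence all the $x_{jk}$ are equal, and $x=S/\binom m2$ is a scalar. This completes the proof of~\eqref{eq:anti}.

\subsection{Pairs of qubits}

Let $d_1=d_2=2$. Two anticommuting $2\times2$ unitaries are, in a suitable orthonormal basis, multiples of the Pauli matrices $Z$ and $X$. So $t_1^2$ and $t_2^2$ generate all operators on the first qubit. If $m\ge4$, then $t_m$ commutes with both of them and hence with $t_{m-1}$, contrary to~\eqref{eq:anti}. Thus $n_1=3$, and $n_2=3$ by symmetry.

Since $t_1^2$ has opposite eigenvalues, those of $t_1$ are $\lambda e^{\pm i\pi/4}$ for some phase $\lambda$. All the $t_j$ are conjugate, so with $u_j=t_j^2/\lambda^2$ we have
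\begin{equation}\label{eq:ising}
t_j=\lambda\,\frac{1+u_j}{\sqrt2},\qquad u_j^2=-1,\qquad
u_ju_k=\begin{cases}-u_ku_j&|j-k|=1,\\ \phantom{-}u_ku_j&\text{otherwise.}\end{cases}
\end{equation}
This is the form of braiding for Ising anyons~\cite{Ivanov}, and it is what we mean by an \emph{Ising representation}. In suitable bases of the two qubits,
\begin{equation}\label{eq:pauli}
(u_1,\ldots,u_5)=i\,(Z\otimes1,\ X\otimes1,\ \pm Z\otimes Z,\ 1\otimes X,\ 1\otimes Z).
\end{equation}
The middle entry is forced because $u_3(Z\otimes Z)$ commutes with the other four. Conversely, operators of the form~\eqref{eq:ising} always satisfy the braid relations, since for neighbors $(1+u_j)(1+u_k)(1+u_j)=2(u_j+u_k)$ is symmetric in $j$ and $k$. So~\eqref{eq:pauli} does give a leakage free pair.

Finally, $t_ju_kt_j^{-1}$ equals $u_ju_k$ for neighbors and $u_k$ otherwise. Conjugation by a braid therefore permutes the finite set of signed monomials in the $u_j$. These span all operators, so the permutation determines the gate up to a phase. There are thus finitely many gates up to phases, and braiding is not universal even on one qubit. This proves (II).

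\subsection{Pairs containing a qutrit}

By~\eqref{eq:anti}, the invertible matrices $\rho_k(\tau_1)^2$ and $\rho_k(\tau_2)^2$ anticommute, for $k=1,2$. Taking determinants gives $(-1)^{d_k}=1$. Both dimensions are even, and (III) follows.

The irreducibility assumption is needed, as the three state Potts representation~\cite{Jones,GJ} shows. Let $Z_3$ and $X_3$ be the clock and shift matrices of a qutrit, and let $p_1,\ldots,p_5$ project onto the fixed spaces of
\[
Z_3\otimes1,\quad X_3\otimes1,\quad Z_3\otimes Z_3,\quad 1\otimes X_3,\quad 1\otimes Z_3 .
\]
Neighbors satisfy $p_jp_kp_j=p_j/3$ and the other pairs commute. So~\eqref{eq:jones} with $r=6$ gives a leakage free pair of non-Abelian qutrits, both of which are reducible.

\subsection{Qudits of arbitrary dimension}

Two more uses of $(*)$ give (IV). Let both qudits be irreducible. By~\eqref{eq:anti} and $(*)$, $t_1^4$ is a scalar, and hence so is $t_2^4$. Put $t'=t_2^2t_1t_2^{-2}$. We check that $(*)$ applies to $t_1+t'$, which acts on the first qudit only.
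\begin{itemize}
\item Conjugation by $t_2^2$ interchanges $t_1$ and $t'$.
\item The operator $t'$ is a multiple of $t_2^2t_1t_2^2=t_1J_3$, so it commutes with $t_1$.
\item By~\eqref{eq:product}, $b^2ab^{-2}=PAP^{-1}\otimes1$ commutes with $c$. Shifting by (a), $t'$ commutes with $t_3$. It clearly commutes with all later generators.
\end{itemize}
So $t_1+t'$ is a scalar, say $\sqrt2\lambda$. By~\eqref{eq:anti} we have $t'^2=-t_1^2$, which now reads $t_1^2-\sqrt2\lambda t_1+\lambda^2=0$. The eigenvalues of $t_1$ are again $\lambda e^{\pm i\pi/4}$. As before, \eqref{eq:ising} holds and there are finitely many gates up to phases.

By irreducibility, the $2^{m-1}$ ordered monomials in $u_1,\ldots,u_{m-1}$ with exponents $0$ or $1$ span the operators on the first qudit. A monomial with last factor $u_l$ anticommutes with $u_{l+1}$, so it has trace zero. Distinct monomials are therefore orthogonal in the trace inner product, and $d_1^2=2^{n_1-1}$. In particular $n_1$ is odd. The same holds for the second qudit.

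Conversely, let $n_1,n_2\ge3$ be odd and $d_k=2^{(n_k-1)/2}$. Take the usual anticommuting Hermitian involutions $\gamma_1,\ldots,\gamma_{n_1}$ on $\mathbb{C}^{d_1}$ and $\gamma'_1,\ldots,\gamma'_{n_2}$ on $\mathbb{C}^{d_2}$. The operators
\[
u_j=\gamma_j\gamma_{j+1}\otimes1\quad(j<m),\qquad
u_m=i\gamma_m\otimes\gamma'_1,\qquad
u_{m+j}=1\otimes\gamma'_j\gamma'_{j+1}\quad(j<n_2)
\]
define a leakage free pair through~\eqref{eq:ising}. The same count of monomials shows that both qudits are irreducible. This proves (IV).

\section{Summary and Discussion}

When no braid leaks, the full twist of an irreducible qudit is a phase, and this makes the double exchange between the qudits a product operator. The braid relations then force neighboring double exchanges to anticommute. For qubits they are therefore Pauli matrices, which gives the Ising representation, and for qutrits a determinant gives a contradiction. This recovers the two qudit results of~\cite{AS} without the theorems of~\cite{Formanek,FLSV}, and it shows that larger irreducible qudits offer nothing beyond Ising braiding.

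The argument needs the exchange $b$ to preserve the computational space. It therefore does not decide whether a model in which some braids leak can have an exactly leakage free entangling gate together with universal single qudit gates~\cite{AS,Cui}. Nor have we considered the other exchange groups mentioned in~\cite{AS,Thesis}, for which it would be interesting to find an analogue of~\eqref{eq:product}.

\end{document}
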